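\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\wt}{\widetilde}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Br}{\operatorname{Br}}
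\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title{Forms of toric varieties by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of A.~Duncan says that a form of a projective toric variety is
determined by its class in a non-abelian second cohomology set.
We deduce this from Galois descent for vector spaces, applied to the
generators of the Cox ring.
The proof needs neither the structure of the automorphism group nor any
result on the cohomology of linear algebraic groups.
It also gives a short proof of Duncan's theorem that separable algebras
distinguish the forms of a smooth projective toric variety with
invertible Picard lattice.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix a field $k$ with separable closure $K$.
A Severi-Brauer variety over $k$ is determined by its dimension and its
Brauer class; in other words, the connecting map
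\[ H^1(k,\PGL_n) \to \Br(k) \]
is injective.
Here is one reason.
A cocycle in $\PGL_n$ lifts to a semilinear Galois action on $K^n$ that
is multiplicative only up to scalars.
If two lifts have the same scalars, then these cancel on the space of
linear maps from one copy of $K^n$ to the other.
That space therefore descends to $k$, and one finds an isomorphism among
its $k$-points.

In \cite{Dun16}, A.~Duncan replaces projective space by a split projective
toric variety $X$.
Writing $S$ for the group dual to $\Cl(X)$ and $J$ for the image of
$\Aut(X)$ in $\Aut(\Cl(X))$, he obtains an injection
\begin{equation} \label{eq:introInj}
H^1(k,\Aut(X)) \hookrightarrow H^2(k,S \to J) \ .
\end{equation}
It is part of a diagram with exact rows which compares the forms of $X$
with and without a chosen torus action
\cite[Theorems~5.1 and~7.4]{Dun16}.
We give a simpler proof of this whole statement in
Theorem~\ref{thm:main} below.

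The original proof rests on a decomposition
$U \rtimes \GL_1(A) \rtimes J$ of the group of automorphisms lifted to the
Cox ring, with $U$ unipotent and $A$ a separable algebra, which is derived
from \cite{Cox95} and \cite{BG99}.
The group $U$ is removed by a lemma of P.~Gille and L.~Moret-Bailly
\cite{GM13}.
The cohomology sets are then divided into fibres over $H^1(k,J)$, and
each fibre is treated by twisting and by Hilbert's Theorem~90 for separable
algebras.
Torus actions come from a theorem of V.~Chernousov, P.~Gille and
Z.~Reichstein on normalizers of maximal tori \cite{CGR08}.

We show instead that the argument for projective space applies directly.
The apparent obstacle is that automorphisms of the Cox ring $R$ need not
be linear.
For example, the weighted projective plane $\bbP(1,1,2)$ has $R=K[x,y,z]$,
and one may add any quadratic form in $x,y$ to $z$.
But if $\frm$ is the ideal generated by the variables, then the scalars
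also cancel on the space of graded linear maps $\frm/\frm^2 \to \frm$.
Descent provides an equivariant section, and hence an equivariant
isomorphism
\[ R \simeq \Sym(\frm/\frm^2) \ . \]
What remains is linear algebra on $\frm/\frm^2$.
An equivariant linear isomorphism gives \eqref{eq:introInj}, and the
eigenlines of an equivariant endomorphism give a torus action.

As a consequence we recover, in Theorem~\ref{thm:algebra}, the injection
into forms of a separable algebra \cite[Theorem~8.1]{Dun16}, which
generalizes work of M.~Blunk \cite{Blu10}.
Flasque and coflasque resolutions are not needed.
We do not revisit the results of \cite{Dun16} on retract rationality or on
the Merkurjev-Panin construction.
For later work on separable algebras as invariants, see \cite{BDLM24},
\cite{DS25} and \cite{Sin26}.

Several of the ingredients are borrowed.
The cancellation of scalars is a basic principle for twisted sheaves
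(see \cite{Lie08}), and Lemma~\ref{lem:linear} is a graded version of
classical facts about modules over central simple algebras;
J.~Koll\'ar \cite{Kol16} treats Severi-Brauer varieties in a related
spirit.
Splitting $\frm \to \frm/\frm^2$ is the familiar way to linearize an action
of a linearly reductive group.
Galois actions on Cox rings are studied in general in \cite{DP19}, and
forms with a chosen torus action in \cite{ELST14}.
The section $\iota$ and the set $\omega$ below are taken from \cite{Dun16}.
Our contribution is to linearize the twisted Galois action itself, which
makes the study of the algebraic group $\Aut(X)$ unnecessary.

Section~\ref{sec:prelims} contains the linear algebra, and
Section~\ref{sec:split} the facts we need about split toric varieties.
They are combined in Section~\ref{sec:twists}.
The main theorem follows in Section~\ref{sec:H2}, and its application to
separable algebras in Section~\ref{sec:algebras}.

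\section{Preliminaries}
\label{sec:prelims}

\subsection{Galois descent}

Let $\Gamma$ be the Galois group of $K/k$.
All cohomology is continuous cohomology of $\Gamma$, so we identify an
algebraic group with its discrete group of $K$-points.

We use Galois descent in the following form \cite[Lemma~18.1]{KMRT98}:
if $\Gamma$ acts continuously and semilinearly on a $K$-vector space $E$,
then
\begin{equation} \label{eq:descent}
E^\Gamma \otimes_k K = E \ .
\end{equation}
In particular, an equivariant linear surjection between two such spaces is
surjective on invariants.

\subsection{Twisted actions}

Fix a $\Gamma$-set $I$ and functions $s_{\sigma,\tau} \colon I \to K^\times$
for $\sigma,\tau \in \Gamma$.
On a graded $K$-vector space $V=\bigoplus_{i \in I} V_i$, let
$s_{\sigma,\tau}$ act by the scalar $s_{\sigma,\tau}(i)$ in degree $i$.

\begin{defn}
An \emph{$s$-twisted action} on $V$ is a family of $\sigma$-semilinear
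bijections $u_\sigma \colon V \to V$, for $\sigma \in \Gamma$, such that
\[
u_\sigma(V_i) = V_{\sigma i} \ , \qquad
u_\sigma u_\tau = s_{\sigma,\tau} u_{\sigma\tau} \ ,
\]
and each vector is fixed by $u_\sigma$ for all $\sigma$ in some open
subgroup.
\end{defn}

In the next lemma, subspaces are graded and linear maps preserve degrees.

\begin{lem} \label{lem:linear}
Let $V$ and $V'$ be finite-dimensional graded spaces with $s$-twisted
actions $u$ and $u'$.
\begin{enumerate}
\item[(a)] Every equivariant linear surjection $V' \to V$ has an equivariant
linear section.
\item[(b)] If $\dim V_i = \dim V'_i$ for all $i$, then $V$ and $V'$ are
equivariantly isomorphic.
\item[(c)] $V$ is a direct sum of homogeneous lines that are permuted by
every $u_\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Degree-preserving linear maps commute with $s_{\sigma,\tau}$.
Hence
\[ \sigma \cdot \varphi = u'_\sigma \varphi u_\sigma^{-1} \]
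is a semilinear action of $\Gamma$, in the ordinary sense, on the space
$\Hom(V,V')$ of such maps.
It is continuous because $V$ has a finite basis, so \eqref{eq:descent}
applies.
The invariants are the equivariant maps.

(a) The surjection $\Hom(V,V') \to \Hom(V,V)$ is surjective on invariants.
Lift the identity.

(b) Applying (a) to quotient maps, we see that every stable subspace has a
stable complement.
Suppose $V \ne 0$, and let $U$ be a minimal nonzero stable subspace.
Since $\Hom(U,V') \ne 0$, there is a nonzero equivariant map
$\varphi \colon U \to V'$.
It is injective by minimality.
Now apply induction on the dimension to stable complements of $U$ and
$\varphi(U)$.

(c) Taking complements again, we may assume that $V$ is nonzero and has no
stable subspaces besides $0$ and $V$.
Then $A=\Hom(V,V)^\Gamma$ is a division algebra with
$A \otimes_k K = \prod_i \End_K(V_i)$.
If $k$ is finite, then $A$ is commutative by Wedderburn's theorem, so the
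nonzero $V_i$ are already lines.
If $k$ is infinite, then $A$ is Zariski dense in $A \otimes_k K$, so some
$\varphi \in A$ has a separable characteristic polynomial on $V$.
Its eigenspaces are homogeneous lines with direct sum $V$, and $u_\sigma$
takes the line with eigenvalue $e$ to the line with eigenvalue $\sigma(e)$.
\end{proof}

\section{Split Toric Varieties}
\label{sec:split}

From now on, $X$ is a split projective toric variety over $k$ with torus
$T$.
Put $\Xb=X_K$, $C=\Cl(\Xb)$ and $G=\Aut(\Xb)$.
As in \cite[Hypothesis~4.1]{Dun16}, we assume that the characteristic of
$k$ does not divide the order of the torsion subgroup of $C$.
This is automatic when $X$ is smooth.

The set $H^1(k,\Aut(X))=H^1(k,G)$ classifies the $k$-varieties that become
isomorphic to $X$ over $K$.
Duncan also assumes that $\Aut(X)$ is a smooth linear algebraic group,
which ensures that every form of $X$ is of this kind.
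Our proofs do not use that assumption.

\subsection{The Cox ring}

Let $M$ be the character lattice of $T$, and let $\wt{M}$ be the free
abelian group on the $T$-invariant prime divisors $D_\rho$.
Taking divisors of characters gives an exact sequence
$0 \to M \to \wt{M} \to C \to 0$ \cite[Theorem~4.1.3]{CLS11}.
In particular, $\Gamma$ acts trivially on $C$.
Our assumption implies $\Ext^1(C,K^\times)=0$, so applying
$\Hom(-,K^\times)$ yields an exact sequence
\begin{equation} \label{eq:tori}
1 \to S \to \wt{T} \to T \to 1 \ .
\end{equation}

The Cox ring of $\Xb$ is $R=K[x_\rho]$, graded by
$\deg x_\rho=[D_\rho] \in C$.
The torus $\wt{T}$ rescales the variables, and $\Gamma$ acts on the
coefficients.
Identifying $m \in M$ with the Laurent monomial $x^m$, we view $K(X)$ as
the field of ratios of homogeneous elements of equal degree.
For $D \in \wt{M}$, multiplication by $x^D$ is an isomorphism
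\[ H^0(\Xb,\mathcal{O}(D)) \simeq R_{[D]} \]
\cite[Proposition~1.1]{Cox95}.
Indeed, over any field the left side has as a basis the characters $x^m$
with $m+D \ge 0$.
This isomorphism has three immediate consequences.
\begin{enumerate}
\item[(R1)] Each $R_\lambda$ is finite-dimensional, and $R_0=K$.
\item[(R2)] For nonzero $f \in R_{[D]}$, put $Z(f)=D+\Div(f/x^D)$.
Then $Z$ is an isomorphism from the monoid of nonzero homogeneous elements
modulo $K^\times$ to the monoid of effective Weil divisors.
We have $\Div(f/f')=Z(f)-Z(f')$ when $\deg f=\deg f'$.
\item[(R3)] $\Xb=\Proj \bigoplus_{n \ge 0} R_{nh}$ for every ample class $h$.
\end{enumerate}

\subsection{Lifting automorphisms}

An element $g \in G$ acts on divisors by pushforward and on $K(X)$ by
$f \mapsto f \circ g^{-1}$.
Let $J$ be the image of $G$ in $\Aut(C)$.
Let $\wt{G}$ be the group of $K$-algebra automorphisms $b$ of $R$ for which
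there is a $j \in J$ with $b(R_\lambda)=R_{j\lambda}$ for all $\lambda$.
Since $J$ preserves ampleness, (R3) shows that the action of $b$ on $K(X)$
comes from an automorphism of $\Xb$.
This defines a $\Gamma$-equivariant homomorphism $\wt{G} \to G$.

For simplicial toric varieties over the complex numbers, the following is
part of \cite[Theorem~4.2]{Cox95}; compare also \cite[Theorem~5.1]{AG10}.
We include a direct proof.

\begin{lem} \label{lem:lift}
The sequence $1 \to S \to \wt{G} \to G \to 1$ is exact, and
$\wt{G} \to G$ commutes with the maps to $J$.
\end{lem}

\begin{proof}
Clearly $S$ acts trivially on $K(X)$.
Conversely, let $b$ be any $K$-algebra automorphism of $R$ that permutes
the graded pieces and acts trivially on $K(X)$.
By (R2), it induces a permutation of the prime divisors which fixes every
principal divisor.
Distinct prime divisors define distinct valuations of $K(X)$, so this
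permutation is trivial.
Thus $b$ rescales each variable, and $b \in S$ by \eqref{eq:tori}.

Now let $g \in G$ have image $j \in J$.
Choose homogeneous elements $y_\rho$ with $Z(y_\rho)=gD_\rho$.
For $m \in M$, the rational functions $g(x^m)$ and $y^m$ have the same
divisor, so their ratio defines a homomorphism $M \to K^\times$.
It extends to $\wt{M}$ by \eqref{eq:tori}, so after rescaling the $y_\rho$
we have $g(x^m)=y^m$.
The substitution $b \colon x_\rho \mapsto y_\rho$ then satisfies
\[ b(f)=y^D \, g(f/x^D) \qquad \text{for } f \in R_{[D]} \ , \]
as one checks on monomials.
Hence $b$ maps $R_{[D]}$ injectively into $R_{j[D]}$.
These spaces have equal dimension, since $g$ identifies the sections of
$\mathcal{O}(D)$ and $\mathcal{O}(gD)$.
So $b$ is an element of $\wt{G}$ lying over both $g$ and $j$.
Any other lift of $g$ differs from $b$ by an element of $S$, and so also
lies over $j$.
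\end{proof}

Let $W \subset G$ be the finite group of toric automorphisms, meaning those
that restrict to group automorphisms of $T$.
It permutes the $D_\rho$, and it lifts to $\wt{G}$ by permuting the
variables.
Conversely, a permutation of the variables that lies in $\wt{G}$ preserves
$M$, and so comes from $W$.
Thus $\wt{T} \rtimes W$ consists exactly of the elements of $\wt{G}$ that
permute the lines $Kx_\rho$, and we have a commutative diagram with exact
rows
\begin{equation} \label{eq:rows}
\xymatrix{
1 \ar[r] & S \ar[r] \ar@{=}[d] & \wt{T} \rtimes W \ar[r] \ar[d] &
T \rtimes W \ar[r] \ar[d] & 1 \\
1 \ar[r] & S \ar[r] & \wt{G} \ar[r] & G \ar[r] & 1 \ .
}
\end{equation}

By (R1), the ideal generated by the variables is
$\frm=\bigoplus_{\lambda \ne 0}R_\lambda$.
It is therefore stable under $\wt{G}$, which acts on
\[ V := \frm/\frm^2 \ . \]
The number of variables of degree $\lambda$ is $n_\lambda=\dim V_\lambda$.
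Every $j \in J$ lifts to $\wt{G}$, so $n_{j\lambda}=n_\lambda$.
Label the variables as $x_{\lambda,i}$ with $1 \le i \le n_\lambda$.
The permutations $x_{\lambda,i} \mapsto x_{j\lambda,i}$ then define a
homomorphism
\[ \iota \colon J \to W \]
which is a section of $W \to J$.
In particular, $J$ is finite and depends only on the fan.
Relabelling the variables conjugates $\iota$ by an element of $W$.

\begin{remark}
In \cite{Dun16} the middle term of the bottom row is defined as the
normalizer of $S$ in $\Aut(\wt{X})$, where $\wt{X} \subset \Spec R$ is the
characteristic space.
Its $K$-points are our $\wt{G}$.
Indeed, the complement of $\wt{X}$ is the zero locus of $R_h$ for any ample
$h$, so $\wt{G}$ preserves $\wt{X}$.
This complement has codimension at least $2$, so an element of the
normalizer acts on $R$, permuting the graded pieces.
It also descends to the quotient $\Xb$.
By the proof of Lemma~\ref{lem:lift}, it then differs from an element of
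$\wt{G}$ by an element of $S$.
\end{remark}

\section{Twists of the Cox Ring}
\label{sec:twists}

A \emph{lift} of a cocycle $a \in Z^1(k,G)$ is a family of semilinear ring
automorphisms
\[ u_\sigma = b_\sigma \circ \sigma \colon R \to R \ , \]
where $b \colon \Gamma \to \wt{G}$ is a continuous map over $a$ with
$b_1=1$.
Lifts exist by Lemma~\ref{lem:lift}.
The \emph{type} of $u$ is the pair $(c,s)$, where $c \colon \Gamma \to J$
is the homomorphism induced by $a$ and
\[
s_{\sigma,\tau} = u_\sigma u_\tau u_{\sigma\tau}^{-1}
= b_\sigma \, \sigma(b_\tau) \, b_{\sigma\tau}^{-1}
\ \in \ S=\Hom(C,K^\times) \ .
\]
If $\Gamma$ acts on the grading set $C$ through $c$, then $u$ is an
$s$-twisted action on $R$.
For $g \in \wt{G}$ we have
$gu_\sigma g^{-1}=g b_\sigma \sigma(g)^{-1} \circ \sigma$,
so conjugating $u$ replaces $a$ by a cohomologous cocycle.

The next proposition is the main step.

\begin{prop} \label{prop:normal}
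\mbox{}
\begin{enumerate}
\item[(a)] Any two lifts of the same type, of possibly different cocycles,
are conjugate under $\wt{G}$.
\item[(b)] Every lift is conjugate under $\wt{G}$ to one with all
$b_\sigma$ in $\wt{T} \rtimes W$.
\end{enumerate}
\end{prop}

\begin{proof}
A lift $u$ induces a twisted action on $V=\frm/\frm^2$.
By Lemma~\ref{lem:linear}(a), the surjection
$\bigoplus_{n_\lambda > 0} R_\lambda \to V$ has an equivariant section.
This extends to an equivariant homomorphism of $C$-graded algebras
\[ \psi \colon \Sym(V) \to R \ , \]
which is surjective modulo every power of $\frm$.
Each $R_\lambda$ is spanned by finitely many monomials, so
$R_\lambda \cap \frm^N=0$ for large $N$.
Hence $\psi$ is surjective.
Both algebras are polynomial rings with $n_\lambda$ generators in degree
$\lambda$, so their graded pieces have the same finite dimensions.
Thus $\psi$ is an isomorphism.

(a) Let $u'$ have the same type as $u$, and construct $\psi'$ in the same
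way.
By Lemma~\ref{lem:linear}(b), a graded automorphism $\varphi$ of $V$
carries the first action to the second.
Then $g=\psi' \circ \Sym(\varphi) \circ \psi^{-1}$ preserves degrees, so it
lies in $\wt{G}$, and $u'_\sigma=gu_\sigma g^{-1}$.

(b) By Lemma~\ref{lem:linear}(c), there is a basis $(v_\rho)$ of $V$, with
$\deg v_\rho=\deg x_\rho$, whose lines are permuted by $u$.
Define $g \in \wt{G}$ by $g(x_\rho)=\psi(v_\rho)$.
Then each $g^{-1}u_\sigma g$ permutes the lines $Kx_\rho$.
\end{proof}

\section{The Injection into Non-abelian $H^2$}
\label{sec:H2}

For a continuous homomorphism $c \colon \Gamma \to J$, let ${}_cS$ be the
group $S$ with the action
$(\sigma \cdot t)(\lambda)=\sigma(t(c_\sigma^{-1}\lambda))$.
Following \cite[Definition~7.1]{Dun16}, put
\[
H^2(k,S \to J) = \Big( \coprod_{c} H^2(k,{}_cS) \Big) \Big/ J \ ,
\]
where $j \in J$ sends a pair $(c,s)$ to $(jcj^{-1},j(s))$.
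The classes of the pairs $(c,1)$ are called \emph{neutral}.
A sequence of two maps ending in this set is \emph{exact} if the image of
the first is the preimage of the neutral classes under the second.

Let $1 \to S \to \wt{H} \to H \to 1$ be either row of \eqref{eq:rows}.
Given $a \in Z^1(k,H)$, choose a lift $u$ with all $b_\sigma \in \wt{H}$,
and let $(c,s)$ be its type.
Conjugation by $u_\sigma$ is the action of $\sigma$ on ${}_cS$, so
associativity shows that $s \in Z^2(k,{}_cS)$.
We may modify $u$ in two ways.
\begin{enumerate}
\item[(i)] Replace $u_\sigma$ by $t_\sigma u_\sigma$, where
$t \colon \Gamma \to S$ is continuous and $t_1=1$.
This multiplies $s$ by the coboundary $\partial t$.
\item[(ii)] Conjugate $u$ by an element of $\wt{H}$.
This moves $(c,s)$ by the image of that element in $J$.
\end{enumerate}
These operations produce exactly the lifts to $\wt{H}$ of the cocycles
cohomologous to $a$.
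So the \emph{connecting map}
\[ \delta \colon H^1(k,H) \to H^2(k,S \to J) \ , \qquad [a] \mapsto [c,s] \]
is well defined.
Moreover, $\wt{H} \to J$ is surjective and $(\partial t)_{1,1}=t_1$, which
gives the following:
\begin{enumerate}
\item[($*$)] every representative $(c,s)$ of $\delta[a]$ with $s_{1,1}=1$ is
the type of a lift to $\wt{H}$ of some cocycle in the class $[a]$.
\end{enumerate}

\begin{thm}[Duncan] \label{thm:main}
The projections
\begin{equation} \label{eq:bijections}
H^1(k,\wt{T} \rtimes W) \to H^1(k,W) \quad \text{and} \quad
H^1(k,\wt{G}) \to H^1(k,J)
\end{equation}
are bijective.
With these identifications, \eqref{eq:rows} induces a commutative diagram
\[
\xymatrix{
H^1(k,W) \ar@{^{(}->}[r] \ar@{->>}[d] &
H^1(k,T \rtimes W) \ar[r]^-{\delta} \ar@{->>}[d] &
H^2(k,S \to J) \ar@{=}[d] \\
H^1(k,J) \ar@{^{(}->}[r] &
H^1(k,\Aut(X)) \ar@{^{(}->}[r]^-{\delta} &
H^2(k,S \to J)
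}
\]
with exact rows.
The lower map $\delta$ is injective and the vertical maps are surjective.
The two left horizontal maps have canonical retractions, and the left
vertical map has a canonical section.
\end{thm}

\begin{proof}
By ($*$), two classes in $H^1(k,G)$ with the same image under $\delta$ have
lifts of the same type.
They are therefore equal by Proposition~\ref{prop:normal}(a).
The middle vertical map is surjective by Proposition~\ref{prop:normal}(b).
A lift has $s=1$ precisely when $b$ is a cocycle, so ($*$) also shows that
$\delta[a]$ is neutral if and only if $[a]$ comes from $H^1(k,\wt{H})$.
This is the exactness of both rows.

The maps \eqref{eq:bijections} are surjective because the underlying
homomorphisms have $\Gamma$-equivariant sections.
For injectivity, take two cocycles with cohomologous images.
After conjugating one of them, we may assume that the images are equal.
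In the case of $\wt{G}$, the cocycles define lifts of the same type
$(c,1)$, so they are cohomologous by Proposition~\ref{prop:normal}(a).
In the case of $\wt{T} \rtimes W$, they define two actions with $s=1$ on
$\bigoplus_\rho Kx_\rho$, graded by the set of indices $\rho$.
These are conjugate under $\wt{T}$ by Lemma~\ref{lem:linear}(b).

The diagram commutes because \eqref{eq:rows} does.
The retractions are induced by $T \rtimes W \to W$ and $G \to J$.
The section is induced by $\iota$, and does not change when $\iota$ is
conjugated.
\end{proof}

\section{Separable Algebras}
\label{sec:algebras}

Suppose now that $X$ is smooth, so that $C=\Pic(X)$ is a lattice.
It is called \emph{invertible} if it is a direct summand of a $J$-lattice
with a basis permuted by $J$.

We use the following standard facts (see \cite[\S 6.3]{CLS11}, and
\cite{Mus02} for arbitrary characteristic).
The nef cone of $X$ is a strongly convex rational polyhedral cone that
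depends only on the fan.
Every nef class $\lambda$ is globally generated, so $R_\lambda \ne 0$.

For each subgroup $J' \subset J$, Gordan's lemma shows that the monoid of
$J'$-invariant nef classes is generated by its finitely many indecomposable
elements.
Let $\omega \subset C$ be the union of these generating sets over all $J'$.
It is finite and $J$-stable.

\begin{lem} \label{lem:split}
If $C$ is invertible, then the natural map $\bbZ[\omega] \to C$ has a
$J$-equivariant additive section.
\end{lem}

\begin{proof}
We use the lifting argument for permutation lattices from \cite{CS77}.
Summing the $J$-orbit of an ample class gives an invariant ample class $h$.
For large $n$, a class $\lambda \in C^{J'}$ is the difference of the
$J'$-invariant nef classes $\lambda+nh$ and $nh$.
Hence it has a $J'$-invariant preimage in $\bbZ[\omega]$.

Let $\pi \colon Q \to C$ be a split surjection from a permutation lattice.
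In each orbit of the basis choose an element $q$, and choose a preimage of
$\pi(q)$ in $\bbZ[\omega]$ that is fixed by the stabilizer of $q$.
These choices extend to an equivariant map $Q \to \bbZ[\omega]$ lifting
$\pi$.
Compose it with an equivariant section $C \to Q$.
\end{proof}

Define the split separable $k$-algebra
\[ B=\prod_{\lambda \in \omega} \End_k(R_\lambda^\Gamma) \ , \]
whose construction involves no choices.
In the situation of the lemma, $\omega$ generates $C$, so $J$ acts
faithfully on $\omega$.
Let $\Aut_J(B)$ be the group of automorphisms of $B_K$ that permute the
simple factors by an element of $J$.

The group $\wt{G}$ acts on $E=\bigoplus_{\lambda \in \omega}R_\lambda$, and
hence on $B_K \subset \End_K(E)$ by conjugation.
The latter action is trivial on $S$, so we obtain a $\Gamma$-equivariant
homomorphism
\[ \theta \colon G \to \Aut_J(B) \]
which commutes with the maps to $J$.
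Since $J$ and $\omega$ depend only on the fan, $\theta$ is compatible with
extension of the base field.

\begin{thm}[Duncan] \label{thm:algebra}
Let $X$ be a smooth projective split toric variety whose Picard group is an
invertible $J$-lattice.
Then the natural transformation
\[ \theta_* \colon H^1(-,\Aut(X)) \to H^1(-,\Aut_J(B)) \]
is injective over every field extension of $k$.
\end{thm}

\begin{proof}
The hypotheses are preserved by field extension, so we may work over $k$.
Let $a,a'$ be cocycles in $G$ with
$\theta(a'_\sigma)=e\,\theta(a_\sigma)\,\sigma(e)^{-1}$ for some
$e \in \Aut_J(B)$.
Since $G \to J$ is surjective, we may change $a$ within its class so that
$e$ has trivial image in $J$.
Then $a$ and $a'$ have lifts $u$ and $u'$ of types $(c,s)$ and $(c,s')$,
with the same $c$.
By the Skolem-Noether theorem, $e$ is conjugation by some
$z \in B_K^\times$.

The operators $u'_\sigma$ and $zu_\sigma z^{-1}$ on $E$ induce the same
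semilinear automorphism of $B_K$.
Therefore
\[ u'_\sigma = p_\sigma \, z u_\sigma z^{-1} \qquad \text{on } E \ , \]
where $p$ is a continuous cochain with values in the center
$P=\Hom(\bbZ[\omega],K^\times)$ of $B_K^\times$.
It follows that $s'/s$ maps to the coboundary $\partial p$ under
${}_cS \to {}_cP$.
By Lemma~\ref{lem:split}, this map of $\Gamma$-modules has a retraction, so
$s'/s$ is itself a coboundary.
Thus $\delta[a]=\delta[a']$, and $[a]=[a']$ by Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{KMRT98}

\bibitem[AG10]{AG10}
I.~V. Arzhantsev and S.~A. Gaifullin,
\emph{Cox rings, semigroups and automorphisms of affine algebraic varieties},
Sb. Math. \textbf{201} (2010), 1--21.

\bibitem[BDLM24]{BDLM24}
M.~R. Ballard, A.~Duncan, A.~Lamarche, and P.~K. McFaddin,
\emph{Separable algebras and coflasque resolutions},
Adv. Math. \textbf{444} (2024), 109596.

\bibitem[Blu10]{Blu10}
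M.~Blunk,
\emph{Del Pezzo surfaces of degree 6 over an arbitrary field},
J. Algebra \textbf{323} (2010), 42--58.

\bibitem[BG99]{BG99}
W.~Bruns and J.~Gubeladze,
\emph{Polytopal linear groups},
J. Algebra \textbf{218} (1999), 715--737.

\bibitem[CGR08]{CGR08}
V.~Chernousov, P.~Gille, and Z.~Reichstein,
\emph{Reduction of structure for torsors over semilocal rings},
Manuscripta Math. \textbf{126} (2008), 465--480.

\bibitem[CS77]{CS77}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc,
\emph{La $R$-\'equivalence sur les tores},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 175--229.

\bibitem[Cox95]{Cox95}
D.~A. Cox,
\emph{The homogeneous coordinate ring of a toric variety},
J. Algebraic Geom. \textbf{4} (1995), 17--50;
with erratum, arXiv:alg-geom/9210008.

\bibitem[CLS11]{CLS11}
D.~A. Cox, J.~B. Little, and H.~K. Schenck,
\emph{Toric varieties},
Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

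\bibitem[DP19]{DP19}
U.~Derenthal and M.~Pieropan,
\emph{Cox rings over nonclosed fields},
J. Lond. Math. Soc. (2) \textbf{99} (2019), 447--476.

\bibitem[Dun16]{Dun16}
A.~Duncan,
\emph{Twisted forms of toric varieties},
Transform. Groups \textbf{21} (2016), 763--802.
Statement numbers refer to arXiv:1408.4039.

\bibitem[DS25]{DS25}
A.~Duncan and P.~Singh,
\emph{Classifying torsors of tori with Brauer groups},
arXiv:2505.10386.

\bibitem[ELST14]{ELST14}
E.~J. Elizondo, P.~Lima-Filho, F.~Sottile, and Z.~Teitler,
\emph{Arithmetic toric varieties},
Math. Nachr. \textbf{287} (2014), 216--241.

\bibitem[GM13]{GM13}
P.~Gille and L.~Moret-Bailly,
\emph{Actions alg\'ebriques de groupes arithm\'etiques},
in Torsors, \'etale homotopy and applications to rational points,
London Math. Soc. Lecture Note Ser. 405, Cambridge Univ. Press, 2013.

\bibitem[KMRT98]{KMRT98}
M.-A. Knus, A.~Merkurjev, M.~Rost, and J.-P. Tignol,
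\emph{The book of involutions},
Amer. Math. Soc. Colloq. Publ. 44, 1998.

\bibitem[Kol16]{Kol16}
J.~Koll\'ar,
\emph{Severi-Brauer varieties; a geometric treatment},
arXiv:1606.04368.

\bibitem[Lie08]{Lie08}
M.~Lieblich,
\emph{Twisted sheaves and the period-index problem},
Compos. Math. \textbf{144} (2008), 1--31.

\bibitem[Mus02]{Mus02}
M.~Musta\c{t}\u{a},
\emph{Vanishing theorems on toric varieties},
Tohoku Math. J. (2) \textbf{54} (2002), 451--470.

\bibitem[Sin26]{Sin26}
P.~Singh,
\emph{Torsors of generalized del Pezzo tori and Brauer groups},
arXiv:2606.16065.

\end{thebibliography}

\end{document}
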